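\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TL{\mathbb{T}_L}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}

\begin{document}

\title{Rock-Paper-Scissors Games on the Lattice\\ with Weak Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider rock-paper-scissors games with payoff matrix ${\bf 1}+wG$ on $\ZZ^d$, $d\ge 3$, under Birth-Death or Death-Birth updating. As $w\to0$ the densities follow a reaction diffusion equation whose reaction term is a replicator equation. We prove that for small $w$ the three strategies coexist (i) whenever this replicator equation spirals in, and (ii) for an open set of games in which it spirals out to an attracting heteroclinic cycle. In (ii) the cycle may be arbitrarily strongly attracting. Thus the replicator criterion for coexistence is sufficient but not necessary. In both cases all three strategies survive for time $e^{cN}$ on a large torus with $N$ points.
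\end{abstract}

\section{Introduction}

This paper is about three strategy evolutionary games on $\ZZ^d$ and on the torus $\TL=(\ZZ \bmod L)^d$, always with $d\ge3$. The payoff matrix is ${\bf 1}+wG$, where every entry of ${\bf 1}$ is 1 and $w>0$ is small. Interactions are governed by an irreducible, finite range probability distribution $p$ with $p(0)=0$, $p(x)=p(-x)$ and covariance $\sigma^2I$. If $\xi(x)$ is the strategy used at $x$, then the fitness of $y$ is $1+w\pi(y)$, where
$$
\pi(y)=\sum_z p(z-y)G(\xi(y),\xi(z)).
$$
Our results hold for both of the standard update rules.

\mn{\bf Birth-Death Dynamics.} Each $y$ reproduces at a rate equal to its fitness, and the offspring takes over $x$ with probability $p(x-y)$.

\mn{\bf Death-Birth Dynamics.} Each $x$ is vacated at rate 1, and is refilled from $y$ with probability proportional to $p(y-x)$ times the fitness of $y$.

\medskip
Cox, Durrett and Perkins \cite{CDP} showed that systems of this kind converge to reaction diffusion equations as $w\to0$. Durrett \cite{D14} identified the reaction term as the replicator equation of a modified game. Cox and Durrett \cite{CD} showed that on a torus with $N$ points the strategy frequencies follow this replicator equation when $N^{-1}\ll w\ll N^{-2/d}$. The question behind this work, which goes back to Durrett and Levin \cite{DL}, is how far the ODE predicts the fate of a large spatial population. For two strategies the answer is known \cite{CDP,D14}. For three, Durrett \cite{D14} proved coexistence when the ODE has a convex Lyapunov function that blows up at the boundary.

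The first open problem listed in Section 2 of \cite{D14} is to find conditions for coexistence in rock-paper-scissors games. Here the orbits of the ODE generically spiral either in to a fixed point or out to the boundary. In the second case a well-mixed population loses two of its strategies, but simulations indicate that a spatial one does not. Nanda and Durrett \cite{ND} observed this for the present model, and Reichenbach, Mobilia and Frey \cite{RMF} for a spatial version of the May--Leonard system \cite{ML}. The spiral waves seen in such simulations have been studied numerically and asymptotically \cite{PR}, and persistence has been proved for deterministic patch models in heterogeneous environments \cite{SK}. We know of no proof in the literature for a homogeneous particle system. The usual method cannot give one, because the spatially constant solutions of the limiting PDE themselves converge to the boundary.

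We will prove coexistence for every game that spirals in, and for an open set of games that spiral out. For the second group we make no attempt to keep the system away from the boundary. The population may collapse over arbitrarily large regions, and we show that the few survivors recolonize them.

Section 2 constructs the process and Section 3 describes the limiting PDE. Section 4 states the results and outlines the argument. Sections 5--9 contain the proofs.

\section{Voter model perturbations}

Under either rule, $x$ adopts the strategy of $y$ at rate $p(y-x)(1+wh^w(x,y,\xi))$, where $h^w=h+O(w)$ has finite range. For Birth-Death updating $h=\pi(y)$, and for Death-Birth updating $h=\pi(y)-\sum_zp(z-x)\pi(z)$.

From now on time is sped up by $1/w$, the process lives on $\ep\ZZ^d$ with $\ep=\sqrt{2w}/\sigma$, and $p(x,y)$ is the rescaled kernel. The generator is $\cL=\cL_0+\cL_1$, where $\cL_0$ generates the voter model run at rate $1/w$ and $\cL_1$ has bounded signed rates. The random walk that jumps at rate $1/w$ has transition probability $q_t$ and generator $\cA$, which approximates $\Delta$. We write
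$$
\ell=\log(1/w).
$$
Constants $c,C$ are positive, may depend on $p$ and $G$ but not on $w$, and change from line to line. We always assume that $w$ is small.

To construct the process, fix $C_h\ge\sup|h^w|$. At rate $(1/w-C_h)p(x,y)$ draw an {\it arrow} that makes $x$ copy $y$. At rate $2C_h$ put a {\it mark} at $x$, at which $x$ copies $y$ with probability $p(x,y)(C_h+h^w)/2C_h$. Arrows and marks are the {\it events at $x$}. An {\it influence path} runs backward in time and follows every arrow it meets. At a mark it may stay put or jump to any site that the mark inspects. The ancestral line of an individual is an influence path.

\begin{lemma}\label{local}
(a) Let $Q$ be a cube of side $\rho\ge1$ and let $t\ge1$. The probability that some influence path from $Q\times[0,t]$ gets to distance $R$ from $Q$ is at most $Cw^{-d}\rho^dt\,e^{Ct-R/d}$.

(b) Let $\rho\ge c\ell$ and $\rho'\le C\rho$. For $(x,n)\in\ZZ^d\times\NN$, let $E(x,n)$ be determined by the process within distance $C\rho$ of $\rho x$ during $[(n-2)^+\rho',(n+3)\rho']$. Suppose it has probability at most $\gamma$ whatever the state at the start of that interval. Then there is an $M$, depending only on the constants, so that for all finite $V$
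$$
P\big(E(x,n)\hbox{ occurs for all }(x,n)\in V\big)\le(\gamma+e^{-\rho})^{|V|/M}.
$$
\end{lemma}

\begin{proof}
The paths from one point form a branching random walk with bounded branching rate. If $C$ is large and $x_j$ is a coordinate, the sum over paths of $e^{\pm x_j-Cs}$ is a supermartingale. It suffices to start paths at the events in $Q\times[0,t]$, whose expected number is at most $Cw^{-d}\rho^dt$. This gives (a).

The exceptional event in (a) depends only on the events within distance $R$ of $Q$. Off it, the process in $Q\times[0,t]$ is determined by those events and the initial state. For (b), take $R=C'\rho$ with $C'$ large, and add the exceptional event to $E(x,n)$. Restrict to the most popular residue class of $V$ modulo a large constant. The enlarged events with the same $n$ are then conditionally independent, and different values of $n$ are handled by the Markov property.
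\end{proof}

\section{PDE limit}

Let $\nu_u$ be the voter model equilibrium with densities $u$. To sample it, run coalescing random walks forever and give each class an independent strategy with law $u$. The limiting equation is
\begin{equation}\label{pde}
\partial_t v=\Delta v+\phi(v),\qquad
\phi_i(u)=\Big\langle\sum_yp(0,y)h(0,y,\xi)\big[1_{(\xi(y)=i)}-1_{(\xi(0)=i)}\big]\Big\rangle_{\nu_u}.
\end{equation}
By \cite{D14}, see also Section 4 of \cite{CD}, there is a matrix $H$ so that
$$
\phi_i(u)=u_ig_i(u),\qquad g_i(u)=(Hu)_i-u\cdot Hu .
$$
To describe $H$, let $v_1,v_2,v_3$ be independent with law $p$. Use bars to separate starting points whose walks never coalesce, and commas to join those that do. Put $D_{ij}=G_{ii}+G_{ij}-G_{ji}-G_{jj}$.

\mn{\bf Birth-Death Dynamics.}
$$
H_{ij}=p(0|v_1|v_1+v_2)\,G_{ij}+p(0|v_1,v_1+v_2)\,D_{ij}.
$$

\mn{\bf Death-Birth Dynamics.} With $1/\kappa=\sum_xp(x)^2$,
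$$
H_{ij}=p(v_1|v_2|v_2+v_3)\,G_{ij}+p(v_1|v_2,v_2+v_3)\,D_{ij}-\kappa^{-1}p(v_1|v_2)(G_{ij}-G_{ji}).
$$

Adding a constant to a column of $H$ does not change $\phi$, so we normalize the diagonal of $H$ to be 0. If $G$ has zero diagonal, the map $G\to H$ multiplies the symmetric and antisymmetric parts of $G$ by positive constants. For Death-Birth updating the second constant is $(1-1/\kappa)p(v_1|v_2)$, by the identities in Section 3 of \cite{D14}. Hence every $H$ comes from some game, and open sets of $H$ come from open sets of games.

\section{Results for rock-paper-scissors games}

We assume from here on that
$$
H=\begin{pmatrix}0&-b_1&a_1\\ a_2&0&-b_2\\ -b_3&a_3&0\end{pmatrix},\qquad a_i,b_i>0,
$$
and read the indices of strategies modulo 3. When rare, strategy $i$ grows at rate $a_i$ among $(i-1)$'s and decays at rate $b_i$ among $(i+1)$'s. The ODE $du/dt=\phi(u)$ has one interior fixed point. If $a_1a_2a_3>b_1b_2b_3$, all interior orbits converge to it. If $a_1a_2a_3<b_1b_2b_3$, all other interior orbits converge to the boundary \cite[Section 7.7]{HS}.

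Let $\eta=10^{-8}/d$, a value we have not tried to optimize. Consider the two conditions
\begin{align*}
&{\rm(A)}\qquad a_1a_2a_3>b_1b_2b_3,\\
&{\rm(B)}\qquad a_2+b_1\le\eta\min(a_1,a_3)\quad\hbox{and}\quad b_3\le\eta a_2 .
\end{align*}

\begin{theorem}\label{main}
Suppose that (A) or (B) holds and $w<w_0(G,p)$. Start the process on $\ZZ^d$ from a product measure in which each strategy has positive density. Then
$$
\lim_{R\to\infty}\ \inf_{t\ge0}\ P(\hbox{all three strategies occur in $B(0,R)$ at time $t$})=1 .
$$
There is a translation invariant stationary distribution under which, almost surely, all three strategies have positive density.
\end{theorem}

\begin{theorem}\label{torus}
Under the same assumptions, run the process on $\TL$ with $w$ fixed and $N=L^d\to\infty$. There is a $c>0$, which may depend on $w$ and the initial densities, so that all three strategies are present at time $e^{cN}$ with probability tending to 1. For large $L$, the expected frequency of each strategy is at least $c$ at all times up to $e^{cN}$.
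\end{theorem}

Condition (B) says nothing about $b_2$. When $b_2>a_1a_2a_3/b_1b_3$ the ODE spirals out, and as $b_2\to\infty$ its boundary cycle becomes arbitrarily strongly attracting. For these games the size of the torus changes the outcome. If $N^{-1}\ll w\ll N^{-2/d}$ and the initial frequencies are not the fixed point, Theorem 6 of \cite{CD} implies that the smallest frequency drops below any given level in bounded rescaled time. On much larger tori, Theorem \ref{torus} applies instead.

We do not settle all games with $a_1a_2a_3\le b_1b_2b_3$. In particular, the cyclically symmetric ones are not covered. Also, the proof of Theorem \ref{torus} needs $L$ to be extremely large compared with $1/w$.

To picture the proof in case (B), think of 1 as bare ground, 2 as a slowly spreading forest, and 3 as a fire that smolders for a long time. Suppose that one place goes quickly from fire to bare ground to forest. The embers are still there, so the new forest burns. Fire and bare ground both spread quickly, so nearby places must complete the same cycle at about the same time. Trees are too slow to reach those places from far away, so some trees must have survived there. In the particle system, though not in the PDE, a rare strategy either dies out or recovers within time $O(\ell)$. Hence nearby places also go quickly from fire to forest.

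This shows that activity at one place implies activity next door, {\it either a little later or a little earlier}. Such a rule does not prevent a large region from collapsing all at once. However, activity at the edge of a region that has been quiet can only move forward in time, and so it sweeps through that region. Every survivor of a collapse has a small chance of starting such a sweep. Section 7 turns this small chance into a probability close to 1.

\section{Estimates for the particle system}

Let $\tau=w^{1/2}$ and $\bar u_i(x)=\sum_yq_\tau(x,y)1_{(\xi(y)=i)}$. We will sometimes tag a set of 2's and let offspring inherit the tag. The tagged individuals form a {\it family}, which is a fourth type $2'$ with the payoffs of 2. Its reaction term is $\phi_{2'}=u_{2'}g_2$, where $g_2$ is computed ignoring tags.

The first lemma combines the perturbed test function method with the use of the voter dual over a short time, as in \cite{CDP}. Its point is that the errors are proportional to the size of the population being followed.

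\begin{lemma}\label{corr}
Fix a type $i$ and $\psi\ge0$, and let $X=X(\psi)=\sum_x\psi(x)1_{(\xi(x)=i)}$. Suppose either that $\psi$ is summable and $Z=\sum_x\psi(x)$, or that $\log\psi$ is $C$-Lipschitz and $Z=X<\infty$. There is a function $Y=Y(\psi)$ of the configuration, linear in $\psi$, with
$$
|Y-X|\le C\tau Z,\qquad
\Big|\cL Y-X(\cA\psi)-\sum_x\psi(x)\phi_i(\bar u(x))\Big|\le Cw^{1/16}Z .
$$
The jumps of $Y$ are at most $C\sup\psi$. The sum over all transitions of the rate times the size of the jump is at most $CZ/w$.
\end{lemma}

\begin{proof}
Let $\Phi(x,\xi)=\cL_11_{(\xi(x)=i)}$. It is bounded, depends on the sites in a finite set $x+\Gamma$, and vanishes unless one of them has type $i$. Let $P_s$ be the voter semigroup and put
$$
Y=X+\int_0^\tau\sum_x\psi(x)P_s\Phi(x,\xi)\,ds .
$$
Then $\cL Y=X(\cA\psi)+\sum_x\psi(x)P_\tau\Phi(x,\xi)+\cL_1(Y-X)$.

By duality, $P_s\Phi(x,\xi)$ is the mean of $\Phi$ evaluated on the types found at time $s$ by coalescing walks from $x+\Gamma$. Translation invariance gives, for $s\le\tau$,
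$$
\sum_x\psi(x)P(\hbox{one of these walks is on or next to an $i$})\le CZ .
$$
This proves the bound on $Y-X$. A transition at $z$ affects the value of $\Phi$ only if one walk is at $z$ and one is on or next to an $i$. So it changes $Y-X$ by at most $C\tau\sup\psi$, and the changes due to all possible transitions add up to at most $C\tau Z$. The statements about jumps follow, and so does $|\cL_1(Y-X)|\le C\tau Z$.

It remains to compare $P_\tau\Phi(x,\xi)$ with $\phi_i(\bar u(x))$. Up to a term of order $w$ in $\Phi$, the latter is obtained by moving each class of the final coalescence partition to an independent site with law $q_\tau(x,\cdot)$. In unscaled time, let $n=\tau/w$. The probability of a coalescence after time $\sqrt n$ is at most $Cn^{-1/4}$. Forgetting the first $\sqrt n$ units of time changes the law of a walk at time $n$ by at most $Cn^{-1/4}$ in total variation. So the two sets of positions can be coupled, in the same way for all $x$, to agree off an event $F$ with $P(F)\le Cw^{1/8}$.

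For summable $\psi$ this finishes the proof. In the other case the error is bounded by a fixed number of terms $C\sum_{z:\xi(z)=i}E[\psi(z-\omega);F]$, where $\omega$ is the displacement of one walk. By Cauchy--Schwarz each is at most $CP(F)^{1/2}X$.
\end{proof}

Regard $\xi_t$ as a function on $\RR^d$ that is constant on lattice cells and takes values in the vertices $e_1,e_2,e_3$ of the simplex. Let $u(x,t)$ be its average over $(x,t)+[0,w^{1/8}]^{d+1}$, so that $u$ is continuous. Let $v^n$ be the solution of \eqref{pde} started from $\xi_n$ at time $n$, and let $\beta=1/20$. The next result is a quantitative form of the limit theorem in \cite{CDP}.

\begin{lemma}\label{hydro}
Fix $T'$. For any initial state, with probability at least $1-w$,
$$
|u-v^n|+|\bar u-v^n|\le w^\beta\quad\hbox{on }B(0,\ell^2)\times[n+1,n+T']
$$
for all integers $0\le n\le\ell^2$.
\end{lemma}

\begin{proof}
Take $n=0$, fix $(x,t)$, and apply Lemma \ref{corr} to $\psi_s=q_{\tau+t-s}(x,\cdot)$ for $0\le s\le t$. We have $\partial_s\psi_s=-\cA\psi_s$ and $\sum|\cA\psi_s|\le C/(\tau+t-s)$, so
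$$
\bar u(x,t)=q_{\tau+t}\xi_0(x)+\int_0^tq_{\tau+t-s}\phi(\bar u(\cdot,s))(x)\,ds+M_t+O(w^{1/16}).
$$
The martingale $M$ has jumps at most $Cw^{3/4}$, and
$$
\langle M\rangle_t\le\frac Cw\int_0^t\sup\psi_s\,ds\le C(\tau/w)^{1-d/2}\le Cw^{1/4}.
$$
Hence $\|M_t\|_m\le C_mw^{1/8}$ for every $m$. By the local central limit theorem, $q_{\tau+s}$ is within $C(w^{1/5}+\min(1,\tau/s))$ of the heat kernel at time $s$ in $L^1$. So $e(t)=\sup_x\|\bar u(x,t)-v^0(x,t)\|_m$ satisfies
$$
e(t)\le C_mw^{1/16}+C\min(1,\tau/t)+C\int_0^te(s)\,ds ,
$$
and $e(t)\le C_mw^{1/16}$ on $[1,T'+1]$.

Now take $m$ large, and use Markov's inequality at all lattice points of $B(0,\ell^2+1)$ and all times in $w^2\ZZ$. Between these times $\bar u(x,\cdot)$ moves by at most $\sum_zq_\tau(x,z)N_z$, where $N_z$ counts the events at $z$. This sum has $L^m$ norm at most $C_mw^{1/2}$, so the bound for $\bar u$ follows. Replacing $\xi$ by $\bar u$ in the definition of $u$ changes it by at most $Cw^{1/8}$, and $v^0$ is Lipschitz after time 1. This gives the bound for $u$.
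\end{proof}

The next two lemmas are used only in case (B). Since
\begin{equation}\label{uHu}
u\cdot Hu=(a_2-b_1)u_1u_2+(a_3-b_2)u_2u_3+(a_1-b_3)u_1u_3,
\end{equation}
we have $g_2\le\lambda^2$, where $\lambda=(a_2+b_1+b_3)^{1/2}$. Note that $\lambda$ does not involve $b_2$.

\begin{lemma}\label{speed}
Let $\rho\le\ell^2$. With probability at least $1-w$, the following hold for all $t$. The family of the 2's initially inside $B(y,\rho)$ stays inside $B(y,\rho+4\lambda t+2d\ell/\lambda)$. The family of the 2's initially outside $B(y,\rho)$ stays outside $B(y,\rho-4\lambda t-2d\ell/\lambda)$.
\end{lemma}

\begin{proof}
Use $\psi(x)=\exp(\pm\sqrt{d^2+\lambda^2|x-y|^2})$, with $+$ for the first family and $-$ for the second. Then $\Delta\psi\le2\lambda^2\psi$, so Lemma \ref{corr} gives $\cL Y\le4\lambda^2Y$. The supermartingale $e^{-4\lambda^2t}Y_t$ starts below $w^{-d}e^{\pm\lambda\rho}$. If the family enters the forbidden region, it exceeds $cw^{-2d}e^{\pm\lambda\rho}$.
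\end{proof}

In case (B) let $\chi=1/4$. In case (A) choose $\chi\le1/4$ so that
\begin{equation}\label{chi}
\prod_{i=1}^3\frac{(1+2\chi)b_i}{(1-2\chi)a_i}<1 .
\end{equation}
Then choose $\zeta\in(0,1/10)$ so that $u_i\ge1-4\zeta$ implies
$$
g_{i+1}(u)\ge(1-\chi)a_{i+1}\quad\hbox{and}\quad g_{i-1}(u)\ge-(1+\chi)b_{i-1}.
$$
Put $\Lambda=10d\ell/a_2$. The next lemma says that a family of 2's cannot linger among 1's. It has no counterpart for the PDE.

\begin{lemma}\label{linger}
Let $\rho\le\ell^2$ and tag some of the 2's in $B(y,\rho)$. Let $t^*$ be the first time that the family is extinct, or leaves $B(y,\rho)$, or $\bar u_1<1-4\zeta$ somewhere in $B(y,\rho+1)$. Then $P(t^*\ge\Lambda/2)\le w^c$.
\end{lemma}

\begin{proof}
Take $\psi\equiv1$ in Lemma \ref{corr}, so that $X$ is the size of the family, and let $W=wY$. Before $t^*$ we have $\cL W\ge(2a_2/3)W$ and $W\le w^{-d/2}$. The jumps of $W$ are at most $Cw$, and its quadratic variation grows at rate at most $CW$. So if $f(z)=1/(A+z)$ with $A$ a large constant,
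\begin{equation}\label{fW}
\cL f(W)\le-\frac{a_2}2\,\frac W{A+W}\,f(W).
\end{equation}
Thus $f(W_t)\exp\big(\frac{a_2}2\int_0^t\frac W{A+W}\big)$ is a supermartingale up to $t^*$. Since $f(W)\ge cw^{d/2}$, the time spent in $[A,\infty)$ before $t^*$ exceeds $4d\ell/a_2$ with probability at most $Cw^{d/2}$.

Next we find $m>0$ so that a family with $W\le m$ dies within one unit of time with probability at least $1/2$. In the rate one voter model, a given individual has descendants at time $s$ with probability at most $C/s$ \cite{BG,BCL}. So for $s\le1$, the probability that some member of the family at time $s$ has an ancestral line without marks is at most $CwX_0/s$. Counting influence paths and using translation invariance, the expected number of members whose lines do contain a mark is at most $CsX_0$. Therefore
$$
P(X_s>X_0/8)\le CwX_0/s+Cs .
$$
Apply this successively with $s=s_02^{-j}$, $j\ge0$. The probability that some step fails to divide $X$ by 8 is at most $Cm/s_0+Cs_0$. This is below $1/2$ if we choose first $s_0$ and then $m$ small.

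It follows that, from any state, the expected time spent in $(0,m]$ is at most 2. By \eqref{fW}, the expected time spent in $[m,A]$ before $t^*$ is at most $C$. By the Markov property, the time spent in $(0,A]$ before $t^*$ has an exponential tail. So it exceeds $d\ell/a_2$ with probability at most $w^c$. Since $\Lambda/2=5d\ell/a_2$, the proof is complete.
\end{proof}

\section{Active points}

In Lemmas \ref{spread}--\ref{cycle} we work on the event of Lemma \ref{hydro}, with $T'$ a large constant, at points well inside its space-time window. These lemmas are deterministic.

Fix a small $\delta\le\zeta/3$. Call $(x,t)$ a {\it triple point} if $\min_iu_i(x,t)\ge\delta$. Say that $k$ is {\it dominant} at $(x,t)$ if $u_k(x,t)\ge1-2\zeta$.

Project the simplex, minus its center, radially onto its boundary. Give the boundary point $(1-s)e_i+se_{i+1}$ the coordinate $i+s\in\RR/3\ZZ$. On a convex space-time set with no triple points, the coordinate of $u(x,t)$ lifts to a continuous real function $\theta(x,t)$, which we call the {\it height}. It is unique up to a multiple of 3. If $|\theta-k|\le\zeta$ then $k$ is dominant. If $\theta=k-1/2$ then $u_{k-1},u_k\ge1/3$.

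\begin{lemma}\label{spread}
There is a $T$ so that the following holds for all small $\delta$. Let $(x,t)$ and $(y,t')$ lie in a convex set with no triple points, and suppose $t'-t\ge\max(T,|y-x|/\sqrt{a_k})$. If $\theta(x,t)\ge k-1+\zeta$, then $\theta(y,t')\ge k-\zeta$.
\end{lemma}

\begin{proof}
On the edge from $e_{k-1}$ to $e_k$, equation \eqref{pde} becomes
$$
\partial_tv_k=\Delta v_k+v_k(1-v_k)\big(a_k(1-v_k)+b_{k-1}v_k\big).
$$
The reaction term is positive on $(0,1)$ and has slope $a_k$ at 0. By Aronson and Weinberger \cite{AW}, every nonzero solution tends to 1 uniformly on $|y|\le ct$ when $c<2\sqrt{a_k}$. Solutions that have run for one unit of time have uniformly bounded gradients. So there is a $T$ such that, for these solutions, $v_k(x,t)\ge\zeta$ implies $v_k(y,t')\ge1-\zeta/2$ whenever $t'-t\ge\max(T,|y-x|/\sqrt{a_k})$.

By subdividing the segment from $(x,t)$ to $(y,t')$, we may assume $t'-t\le2T$. Suppose the lemma fails along a sequence with $\delta,w\to0$. Translate $(x,t)$ to the origin. By Lemma \ref{hydro} and parabolic estimates, a subsequence of the $u$'s converges to a solution $v$ defined for times greater than $-1$, and some $v_j(0,0)=0$. The strong maximum principle gives $v_j\equiv0$, so $v$ lives on one edge. The limiting height along the segment therefore stays in $[m,m+1]$ for some integer $m\ge k-1$. If $m\ge k$ the conclusion is immediate, and if $m=k-1$ it follows from the first paragraph. Either way we have a contradiction.
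\end{proof}

Let $m_i(x,t)=\min\{u_i(y,t):|y-x|\le1\}$.

\begin{lemma}\label{FK}
There are constants $T_0$ and $R$, independent of $\delta$, so that (a)--(c) hold whenever $m=m_i(x,t)\ge w^{\beta/2}$.

(a) $m_i(x,t+s)\ge cm$ for $0\le s\le T_0$.

(b) If $i-1$ is dominant on $B(x,R)\times[t,t+T_0]$, then $m_i(x,t+T_0)\ge e^{(1-2\chi)a_iT_0}m$. If $i+1$ is dominant there, then $m_i(x,t+T_0)\ge e^{-(1+2\chi)b_iT_0}m$.

(c) In case (B), if $i=3$ then $m_3(x,t+T_0)\ge e^{-3b_3T_0}\min(m,c)$.

\noindent In addition,

(d) If $u_i(x',t)\ge\delta'>0$ and $|x'-x|\le R+2$, then $m_i(x,t+1)\ge c(\delta')>0$.
\end{lemma}

\begin{proof}
Replace $u$ by the solution from Lemma \ref{hydro}. The error $w^\beta$ is negligible compared with $m$. Let $R=1+\sqrt{T_0}$. Brownian motion started in $B(x,1)$ stays in $B(x,R)$ up to time $T_0$ and ends in $B(x,1)$ with probability at least $cT_0^{-d/2}$. So for large $T_0$, (a) and (b) follow from the Feynman--Kac formula. So does (d), using the gradient bound.

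For (c), equation \eqref{uHu} and $a_3\ge a_2$ give $g_3\ge-b_3-(a_1+a_3)u_3$. Hence $m'e^{-2b_3s}e^{s\Delta}1_{B(x,1)}$ is a subsolution for every $m'\le b_3/(a_1+a_3)$.
\end{proof}

\begin{lemma}\label{phase}
Suppose that $B(x,R)\times[t,t']$ has no triple points, $\theta(x,t)\ge k-1/2$ and $\theta(x,t')\le k+1/2$. Then $k$ is dominant on $B(x,R)\times[t+C,t'-C]$. If also $m_{k+1}(x,t+1)\ge e^{-s}\ge w^{\beta/3}$, then
$$
t'-t\le C+\frac{s}{(1-2\chi)a_{k+1}} .
$$
The constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
On the smaller cylinder, Lemma \ref{spread} gives $\theta\ge k-\zeta$. If $\theta\ge k+\zeta$ at some point there, the same lemma with $k+1$ would give $\theta(x,t')\ge k+1-\zeta$, which is false. The second claim follows from Lemma \ref{FK}(a),(b), since $m_{k+1}\le1$.
\end{proof}

\begin{lemma}\label{cycle}
Let $(x',t')$ be a triple point and let $|x-x'|\le R+2$.

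(a) For each $j$ there is a $T_1=T_1(j,\delta)$ so that, if $B(x,R)\times[t'+1,t'+T_1]$ has no triple points, then $\theta(x,\cdot)$ increases by at least $j$ at some time in this interval.

(b) In case (A), if $\delta$ is small and $T_1$ is large, this cylinder contains a triple point.
\end{lemma}

\begin{proof}
Suppose the cylinder has no triple points. By Lemma \ref{FK}(a),(d), each $m_i(x,t'+1+s)\ge c(\delta)e^{-Cs}$. For $k-1/2>\theta(x,t'+1)$, let $t_k$ be the first time that $\theta(x,\cdot)=k-1/2$. By Lemma \ref{phase}, the first of these times is at most $t'+C(\delta)$, and $t_{k+1}-t_k\le C(\delta)+C(t_k-t')$. This proves (a).

For (b), let $s_k=t_{k+1}-t_k$. At time $t_k$ we have $u_{k-1}(x,t_k)\ge1/3$, and $k$ is dominant for all but a bounded part of $[t_k,t_{k+1}]$. So Lemma \ref{FK} gives
$$
m_{k-1}(x,t_{k+1}+1)\ge c\,e^{-(1+2\chi)b_{k-1}s_k}.
$$
Since $k-1\equiv k+2$, Lemma \ref{phase} now gives
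$$
s_{k+1}\le C+\frac{(1+2\chi)b_{k-1}}{(1-2\chi)a_{k-1}}\,s_k ,
$$
with $C$ independent of $\delta$. By \eqref{chi}, after a number of steps that depends only on $\delta$, three consecutive $s_k$ are below a constant that does not depend on $\delta$. One time unit later all three $m_i$ exceed a constant $c^*$ that does not depend on $\delta$. If $\delta<c^*$, this is a triple point.
\end{proof}

In case (B), call $(x,t)$ a {\it regrowth point} if for some $t'\in(t,t+\Lambda]$ the segment $\{x\}\times[t,t']$ has no triple points and a height on it satisfies
$$
\theta(x,t)=1/2,\qquad\theta(x,t')=3/2 .
$$
In words, the 1's replace the 3's, and within time $\Lambda$ the 2's replace the 1's. An {\it active point} is a triple point or, in case (B), a regrowth point.

Let $c_*=\sqrt{\min(a_1,a_3)}$, $r=c_*\Lambda$, and $S=3\sqrt d\,r/\mu$, where $\mu>0$ is a small constant. Both $r$ and $S$ are of order $\ell$. For $(x,n)\in\ZZ^d\times\NN$, the {\it block} $(x,n)$ is
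$$
\big(rx+[-r/2,r/2)^d\big)\times[nS,(n+1)S).
$$
A block is {\it active} if it contains an active point. We write $\|\cdot\|$ for the sup norm of block indices.

\begin{prop}\label{prop}
Let $n\ge2$. Whatever the state at time $(n-2)S$, the following holds with probability at least $1-w^c$. If $(x,n)$ is active and $\|x'-x\|\le1$, then $(x',n')$ is active for some $n'\in\{n-1,n,n+1\}$. In case (A) we may take $n'=n+1$.
\end{prop}

\begin{proof}
Take $x=0$ and $n=2$, let $y=rx'$, and assume the event of Lemma \ref{hydro}.

\mn{\bf Case (A).} By Lemma \ref{cycle}(b), a triple point is followed, after a time in $[1,T_1]$, by one that is either closer to $y$ by 2 or within $R$ of $y$. If $\mu$ is small, we reach $B(y,R)$ before time $4S$. We can then repeat the step until the time is in $[3S,4S)$.

\mn{\bf Case (B).} Here $\lambda^2\le2\eta c_*^2$ and $2d\ell/\lambda\le\sqrt\eta\,r$, so the choice of $\eta$ gives
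\begin{equation}\label{slow}
4\lambda(10\sqrt d\,\Lambda+1)+2d\ell/\lambda\le r/100 .
\end{equation}
For each integer $t_0\le4S$, split the 2's at time $t_0$ into the families inside and outside $B(y,r/50)$. Assume the conclusions of Lemma \ref{speed} for both families. Assume also that $t^*<\Lambda/2$ in Lemma \ref{linger}, for the inner family with $\rho=r/25$. These assumptions fail with probability at most $C\ell w^c$. Together with \eqref{slow} they imply:

\mn$(*)$ If 1 is dominant on $B(y,r/20)\times[t_0,t_0+\Lambda/2]$, then there are no 2's in $B(y,r/100)$ during $[t_0+\Lambda/2,\ t_0+10\sqrt d\,\Lambda+1]$.

\medskip
Let $(x_1,t_1)$ be an active point in the block, so that $|x_1-y|\le2\sqrt d\,r$. Consider the convex sets
$$
U_\rho=\{(z,s):|z-y|+\mu|s-t_1|<\rho\}.
$$
Take the largest $\rho\le3\sqrt d\,r$ for which $U=U_\rho$ has no triple points. All points of $U$ are within time $S$ of $t_1$, so it is enough to find an active point in $\bar U$ within distance $r/3$ of $y$.

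\mn{\it Step 1. A fast cycle.} We show that either we are done, or there are $k\equiv1$, a point $x_0$, and times $t_-<t_+\le t_-+3\Lambda$ so that
\begin{equation}\label{fast}
\theta(x_0,t_-)=k-1/2,\qquad\theta(x_0,t_+)=k+3/2 .
\end{equation}
Moreover, with $s_\pm=t_\pm\pm4\sqrt d\,\Lambda$, the set $U$ will contain $(x_0,t_\pm)$ and $B(y,r/20)\times[s_-,s_+]$.

If $\rho<3\sqrt d\,r$, there is a triple point $(x_2,t_2)$ on the boundary of $U$. We are done if $|x_2-y|\le r/3$. Otherwise let $x_0$ be the point at distance $R+2$ from $x_2$ in the direction of $y$, and let $T_1=T_1(6,\delta)$. If $\mu T_1\le1$, then $B(x_0,R)\times[t_2,t_2+T_1]\subset U$, and Lemma \ref{cycle}(a) gives \eqref{fast}. The cylinder around $y$ lies in $U$ if $\mu\le c_*/(40\sqrt d)$, because $|x_2-y|>r/3$.

If $\rho=3\sqrt d\,r$, then $(x_1,t_1)\in U$ must be a regrowth point. Take $x_0=x_1$, $t_-=t_1$ and $k=1$. The set $U$ contains $B(x_0,R)\times[t_1,t_1+3\Lambda]$ and the cylinder around $y$. The height at $x_0$ is $3/2$ at some time $t'\le t_1+\Lambda$. Since $u_3(x_0,t_1)\ge1/3$, Lemma \ref{FK}(a),(c),(d) give
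$$
m_3(x_0,t'+1)\ge c\,e^{-3b_3\Lambda}\ge c\,w^{30d\eta}\ge w^{\beta/3}.
$$
By Lemma \ref{phase}, the height reaches $5/2$ by time $t'+C+6b_3\Lambda/a_3\le t'+\Lambda$. This proves \eqref{fast}.

\mn{\it Step 2. The cycle also occurs near $y$.} Let $z\in B(y,r/20)$, so that $|z-x_0|\le4\sqrt d\,r=4\sqrt d\,c_*\Lambda$. Lemma \ref{spread} with index $k\equiv1$ shows that $\theta(z,s_-)<k-1+\zeta$, for otherwise we would have $\theta(x_0,t_-)\ge k-\zeta$. The same lemma with index $k+2\equiv3$ shows that $\theta(z,s_+)\ge k+2-\zeta$. Only the fast strategies 1 and 3 have been used.

Let $f_1(z)<f_2(z)$ be the first times after $s_-$ at which $\theta(z,\cdot)$ equals $k-1/2$ and $k+1/2$. If $f_2(z)-f_1(z)\le\Lambda$ for some $z\in B(y,r/20)$, then $(z,f_1(z))$ is a regrowth point and we are done.

\mn{\it Step 3. Otherwise the 2's cannot get there.} Suppose that $f_2-f_1>\Lambda$ throughout $B(y,r/20)$. Lemma \ref{spread} gives $|f_1(z)-f_1(y)|\le\Lambda/20$ on this ball. As in Lemma \ref{phase}, it also shows that 1 is dominant at $(z,t)$ when $f_1(z)+T\le t\le f_2(z)-T$. So $(*)$ applies with $t_0=\lceil f_1(y)+\Lambda/4\rceil$. But $s_+-s_-\le10\sqrt d\,\Lambda$, so
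$$
t_0+\Lambda/2\le f_2(y)\le t_0+10\sqrt d\,\Lambda ,
$$
and $u_2(y,f_2(y))\ge1/3$. This contradicts $(*)$.
\end{proof}

From now on, {\it step $n$} means time $nS$. Say that $x\in\ZZ^d$ is {\it mixed} at step $n$ if all three strategies occur in $B(rx,R_1)$ at that time, where $R_1=C_1r$. All three strategies occur near an active point within time $\Lambda+1$ of it. So by Lemma \ref{local}(a) we can choose $C_1\ge10d$ so large that
\begin{equation}\label{present}
P\big((x,n)\hbox{ is active, but $x$ is not mixed at step }(n-1)^+\big)\le w .
\end{equation}

Next we describe a pattern that creates activity. Let $R_2=3R_1$. In case (A), the {\it seed} fills $B(0,11R_2)$ with parallel slabs of width $1/10$ that cycle through the three strategies. In case (B), the seed has strategy 3 out to radius $R_2$, strategy 2 out to $2R_2$, strategy 1 out to $10R_2$, and any one strategy out to $11R_2$.

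Let $\cR$ consist of the single block $(0,2)$ in case (A). In case (B), let it consist of the blocks that meet $U=B(0,5R_2)\times[1,5R_2/c_*]$. The number of blocks in $\cR$ is bounded independently of $w$.

\begin{lemma}\label{seed}
If the initial state contains the seed, then with probability at least $1-Cw$ some block of $\cR$ is active.
\end{lemma}

\begin{proof}
In case (A), Lemma \ref{hydro} shows that $(0,1)$ is a triple point, provided $\delta$ was chosen small. Then we iterate Lemma \ref{cycle}(b) with $x=0$.

In case (B), suppose $U$ has no triple points, and let $|x|=4R_2$. Taking $C_1$ large in Lemma \ref{local}(a), we may assume that no strategy travels distance $R_2/4$ within the seed by time 2. Then along the segment from 0 to $x$, the density $u(\cdot,1)$ moves on the edges of the simplex from $e_3$ to $e_2$ to $e_1$. So we may take $\theta(0,1)=3$ and $\theta(x,1)=1$. By Lemma \ref{spread}, $\theta(x,1+4R_2/c_*)\ge3-\zeta$. Hence the height at $x$ passes through 2, and there are 2's next to $x$ before time $5R_2/c_*$. Initially there are none in $B(x,R_2)$, and $20\lambda R_2/c_*+2d\ell/\lambda<R_2/2$. This contradicts Lemma \ref{speed}.
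\end{proof}

\section{Recolonization}

Call the block $(x,n)$ {\it bad} if it is active and either $x$ is not mixed at step $(n-1)^+$, or $n\ge2$ and the conclusion of Proposition \ref{prop} fails. By Proposition \ref{prop}, \eqref{present} and Lemma \ref{local}(b), all the blocks in a given finite set $V$ are bad with probability at most $w^{c|V|}$.

Two points are {\it $*$-adjacent} if they are at distance 1 in the sup norm. Let $\alpha=10^{-4}d^{-2}3^{-d}$. Let $F_0$ be the event that no block of $\cR$ is active. For $k\ge1$, let $F_k$ be the event that some $*$-connected set of $k$ blocks meets $\cR$ and contains more than $\alpha k$ bad blocks. There are at most $C^k$ such sets. So for small $w$, and any initial state that contains the seed,
\begin{equation}\label{Fk}
P(F_k)\le2^{-k-3}\quad\hbox{for all }k\ge0 .
\end{equation}
The event $F_k$ is determined by step $k+C$. {\it We now fix $w$. In the rest of the paper, constants may depend on it.}

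\subsection{Sweeping through a quiet region}

Proposition \ref{prop} gives us no control over the time at which a neighbor is active, so we cannot compare directly with oriented percolation. Instead we follow a spatial path and walk around the obstacles we meet. We will use the following theorem of Kesten \cite{K}; see Tim\'ar \cite{T} for a short proof. If $\cC\subset\ZZ^d$ is finite and $*$-connected, then its {\it outer boundary} is connected by nearest neighbor steps. Here the outer boundary consists of the sites that are $*$-adjacent to $\cC$ and lie in the infinite nearest neighbor component of $\ZZ^d\setminus\cC$.

\begin{lemma}\label{explore}
Suppose that no $F_k$ occurs, and let $(x_0,n_0)\in\cR$ be active. Let $\gamma_0=x_0,\gamma_1,\ldots,\gamma_m$ be a nearest neighbor path along which each coordinate is monotone. Let $\Omega$ be the set of $x$ with $\|x-\gamma_j\|\le j/6d+3$ for some $j$. In case (B), suppose that no site of $\Omega$ is mixed at step 0. Then, for all but $2d\alpha(m+1)$ values of $j$, the site $\gamma_j$ is mixed at some step in $[1,n_0+2m+2]$.
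\end{lemma}

\begin{proof}
We will give certain sites $x$ a label $n$ for which $(x,n)$ is active, starting with the label $n_0$ at $x_0$. Let $V$ be the set of labeled sites, $V^-$ the set of those whose blocks are bad, and $V^+=V\setminus V^-$.

A site of $V^+\cap\Omega$ has label at least 2. In case (B) this is because it is not mixed at step 0. In case (A) it is because labels start at 2 and will increase. So any nearest neighbor of such a site can be given a label that differs from it by at most 1. All new labels are produced in this way. Hence the labeled blocks are always $*$-connected, and $|V^-|\le\alpha|V|$. In particular $x_0\in V^+$, and $V^+$ is connected by nearest neighbor steps.

Suppose we have reached $\gamma_{j-1}\in V^+$. Label $\gamma_j$ if it has no label yet, and move on if it is in $V^+$. Otherwise let $\cC$ be its $*$-component in $V^-$. As long as some unlabeled site is $*$-adjacent to $\cC$ and is a nearest neighbor of $V^+$, label that site and update $\cC$.

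At every moment of this procedure $|V|\le j+1+3^d|V^-|$. Therefore
\begin{equation}\label{size}
|V|\le2(j+1),\qquad|V^-|\le2\alpha(j+1).
\end{equation}
So the procedure stops, and it uses only sites of $\Omega$. When it stops, $\cC$ lies within distance $2\alpha(j+1)$ of $\gamma_j$. Since $\cC\neq\emptyset$, \eqref{size} forces $j$ to be large, and so this distance is less than $j/d\le\|\gamma_j-x_0\|$. Thus $x_0$, and with it all of $V^+$, lies in the infinite component of the complement of $\cC$. The outer boundary of $\cC$ is connected, contains $\gamma_{j-1}$ and avoids $V^-$. As the procedure has stopped, it is contained in $V^+$. In particular, no site labeled later is $*$-adjacent to $\cC$.

Extend $\gamma$ to an infinite monotone path, and let $\gamma_{j'}$ be its last site in $\cC$. Then $\gamma_{j'+1}$ is on the outer boundary, so it is in $V^+$, and we continue from there. By monotonicity we have skipped at most $d|\cC|$ sites of $\gamma$. The components met at different stages are disjoint, so by \eqref{size} at most $2d\alpha(m+1)$ sites are skipped in all. Every other $\gamma_j$ is in $V^+$ and has a label $n\in[2,n_0+|V|]$. It is therefore mixed at step $n-1$.
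\end{proof}

The next lemma will allow a survivor to plant a seed.

\begin{lemma}\label{paint}
Suppose that $\xi$ contains all three strategies, and that $\xi'$ differs from $\xi$ at finitely many sites. Suppose also that $\xi'$ is constant on some site $o$ and three of its $p$-neighbors $o_1,o_2,o_3$. Then $\xi'$ can be reached from $\xi$ by finitely many moves in which a site copies a $p$-neighbor.
\end{lemma}

\begin{proof}
The graph defined by $p$ remains connected when any three sites are removed. Indeed, it has one end, and each site has six disjoint rays to infinity. By Menger's theorem there are disjoint paths from three sites with different strategies to $\{o_1,o_2,o_3\}$. Copy along these paths.

Now take a finite tree rooted at $o$ that avoids the $o_i$ and contains every other site that has been or must be changed. Give its sites their final values in order of decreasing depth. Each value is copied from the appropriate $o_i$ through $o$ and along the tree. Finally let the $o_i$ copy $o$.
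\end{proof}

Say that $x\in\ZZ^d$ is {\it rich} at step $n$ if all three strategies occur in $B(rx,20dR_2)$ at that time. Mixed sites are rich. Let $\cB(y,K)=\{x\in\ZZ^d:\|x-y\|\le K\}$, and call this set {\it crowded} if it contains at least $\sqrt K$ rich sites. What matters in the next result is that $p_1$ does not depend on $K$.

\begin{prop}\label{attempt}
There are $p_1>0$ and an integer $C_0$ so that the following holds for all large $K$. Suppose $\cB(y,10K)$ contains a rich site at step 0. Then there is a stopping time $J^*\in\{1,2,\ldots,\infty\}$, measured in steps, with
$$
P(J^*=\infty)\ge p_1,\qquad P(k\le J^*<\infty)\le C2^{-k}.
$$
On $\{J^*=\infty\}$, the set $\cB(y,K)$ is crowded at some step in $[0,C_0K]$.
\end{prop}

\begin{proof}
Place a grid of spacing $3\lceil\sqrt K\rceil$ in $\cB(y,K/2)$. If every grid point has a rich site within distance $\sqrt K$, then $\cB(y,K)$ is already crowded, and we put $J^*=\infty$. Otherwise choose a grid point $z$ whose distance $D$ to the rich sites exceeds $\sqrt K$. Note that $D\le10.5K$. Choose $x$ with $\|x-z\|=D-1$ that is $*$-adjacent to a rich site. Since $x$ is not rich, some strategy $j$ is missing from $B(rx,20dR_2)$.

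Let $\xi'$ be obtained from $\xi_0$ by planting the seed at $rx$. In case (B), use strategy $j+1$ for its outer shell. We claim that in this case no site of $\cB(z,D+7R_2/r)$ is mixed in $\xi'$. The ball of radius $R_1$ that belongs to such a site lies in the larger ball of a site that is not rich, so it lacked some strategy in $\xi_0$. If it misses the seed, nothing has changed. If it meets $B(rx,10R_2)$, it lies in the seed and meets at most two shells. In the remaining case it contains no $j$'s. This proves the claim.

All three strategies occur within a bounded distance of $rx$. So by Lemma \ref{paint}, $\xi'$ is reached by a bounded number of moves in a bounded region. Let $\Gamma$ be this region, enlarged by the range of the interaction. Choose $s\in(0,S)$ so small that the event $E_0$, that there are no events in $\Gamma$ up to time $s$, has probability at least $1/2$. Let $E$ be the event that the only events in $\Gamma$ up to time $s$ are the arrows for our moves, in the right order. Then $P(E)\ge2p_1$ for some $p_1>0$ that is independent of $K$ and $\xi_0$.

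On $E$, the process after time $s$ agrees with the process $\xi'_t$ obtained by starting from $\xi'$ and deleting these arrows. Given $E$, the process $\xi'_t$ has the law of the process started from $\xi'$ and conditioned on $E_0$. Define the events $F_k$ for $\xi'_t$, centered at $x$. By \eqref{Fk}, $P(F_k\,|\,E)\le2^{-k-2}$. Put $J^*=1$ if $E$ fails. Otherwise put $J^*=k+C$ for the smallest $k$ such that $F_k$ occurs, with $J^*=\infty$ if there is none. The two bounds on $J^*$ follow.

Suppose $J^*=\infty$, and let $(x_0,n_0)$ be an active block of the translated $\cR$. Since $\|x_0-x\|\le6R_2/r$, the distance $D_0=\|x_0-z\|$ lies in $[\sqrt K/2,11K]$. Choose a signed coordinate vector $e$ with $(z-x_0)\cdot e=D_0$. For each $z'\in\cB(z,D_0/100)$ with $(z'-z)\cdot e=0$, take a monotone path that stays within distance 1 of the segment from $x_0$ to $z'$. Continue it for $\lfloor D_0/100\rfloor$ steps in direction $e$.

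Each of these paths has length at most $2dD_0$, and its set $\Omega$ lies in $\cB(z,D_0+5)$. So Lemma \ref{explore} applies. At least half of the sites on the final straight piece of each path are mixed at some step in $[1,CD_0]$. These pieces are disjoint and lie in $\cB(y,K)$, so we have found $cD_0^d$ such sites. At least $cD_0^{d-1}\ge\sqrt K$ of them are mixed at the same step.
\end{proof}

\subsection{Making success likely}

\begin{lemma}\label{repeat}
There is a $c_0>0$ so that the following holds for all large $K$ and all $J,n$. The probability that $\cB(y,10K)$ contains a rich site at $J$ or more steps in $[0,n]$, while $\cB(y,K)$ is not crowded at any step in $[0,n+C_0K]$, is at most $e^{-c_0J}$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{attempt} at the first step at which there is a rich site. Whenever an attempt fails, apply it again at the next such step. Let $J_1^*,J_2^*,\ldots$ be the durations of the attempts. If $c_0$ is small, then $E[e^{c_0J_i^*};J_i^*<\infty]\le1$ given the past. So the products of the factors $e^{c_0J_i^*}1_{(J_i^*<\infty)}$ form a supermartingale. On the event in question, all attempts begun by step $n$ fail, and their durations add up to at least $J$.
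\end{proof}

To use this we need rich sites to persist for $J$ steps. A given one does so with probability at least $p_0^J$, where $p_0>0$, because three sites with different strategies may have no events. This allows only $J\approx\log K/\log(1/p_0)$, which is not enough. We therefore run the argument twice, using the first round to bring $p_0$ close to 1.

\begin{prop}\label{renew}
Let $K$ be large and $\|y'-y\|\le K$. If $\cB(y,K)$ is crowded at step 0, then with probability at least $1-2K^{-2}$, the set $\cB(y',K)$ is crowded at some step in $[1,2C_0K]$.
\end{prop}

\begin{proof}
Suppose $\cB(x,K_1)$ is crowded. It contains $c\sqrt{K_1}$ rich sites whose balls are disjoint. With probability at least $1-\exp(-c\sqrt{K_1}\,p_0^{J_1})$, one of them stays rich for $J_1$ steps. Let $\gamma=c_0/16$, apply Lemma \ref{repeat} from step 1, and choose first $J_1$ and then $K_1$ large. We find that $\cB(x,K_1)$ is crowded again at some step in $[1,2C_0K_1]$ with probability at least $e^{-\gamma}$.

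Fix this $K_1$. By Proposition \ref{attempt} and the Markov property, if $x$ is rich at step 0, then the event
$$
E_x=\{\cB(x,K_1)\hbox{ is crowded at $J$ different steps in }[1,3C_0K_1J]\}
$$
has probability at least $p_1e^{-\gamma J}$. Take $J=\lceil(2/c_0)\log K\rceil$, so that $P(E_x)\ge cK^{-1/8}$.

The crowded set $\cB(y,K)$ contains $cK^{1/4}$ rich sites at mutual distance at least $K^{1/4d}$. Each $E_x$ concerns a bounded region and a time of order $\log K$. Remove from it the exceptional event of Lemma \ref{local}(a), with $R=rK^{1/4d}/3$. The resulting events are independent and still have probability at least $cK^{-1/8}$. So one of them occurs with probability at least $1-\exp(-cK^{1/8})\ge1-K^{-2}$. In that case $\cB(y',10K)$ contains a rich site at $J$ different steps in $[1,C_0K]$. Lemma \ref{repeat} completes the proof, since $e^{-c_0J}\le K^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

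We can now carry out a block construction. Let $S'=2C_0K$, and let $I_n$ be the set of steps in $[nS',(n+1)S')$. Call $(y,n)\in\ZZ^d\times\NN$ {\it occupied} if $\cB(Ky,K)$ is crowded at some step in $I_n$.

Call $(y,n)$ {\it closed} if there are a step $t\in I_n$ and sites $y_1,y_2$, with $\|y_1-y\|\le1$ and $\|y_2-y_1\|\le1$, such that $\cB(Ky_1,K)$ is crowded at step $t$ but $\cB(Ky_2,K)$ is not crowded at any step in $(t,t+S']$. Call $(y,0)$ closed also if $\cB(Ky,K)$ is not crowded at step 0.

By Proposition \ref{renew}, the first of these events has probability at most $CS'K^{-2}\le C/K$. Under the initial product measure, the second has probability tending to 0 as $K\to\infty$, and it is independent for distant $y$. So Lemma \ref{local}(b) gives
\begin{equation}\label{closed}
P(\hbox{all sites of $V$ are closed})\le\gamma_K^{|V|},\qquad\hbox{where }\gamma_K\to0\hbox{ as }K\to\infty .
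\end{equation}

Suppose $(y,n)$ is occupied and not closed, and let $\|y'-y\|\le1$. Then $\cB(Ky',K)$ is crowded at some step in $I_n\cup I_{n+1}$. If it is crowded during $I_n$, consider the last such step. The next one comes within $S'$ steps, and so lies in $I_{n+1}$. In either case $(y',n+1)$ is occupied. Thus every site that can be reached from level 0 by an oriented path of sites that are not closed is occupied.

Restrict attention to one line of $y$'s. If $(0,n)$ cannot be reached, it is cut off from level 0 by a contour. There are at most $C^m$ contours of length $m$ around it, and each forces at least $m/C$ sites to be closed \cite[Section 10]{D84}. By \eqref{closed},
$$
\sup_nP((0,n)\hbox{ is not occupied})\to0\quad\hbox{as }K\to\infty .
$$

Given $t$, let $I_n$ be the first interval that begins after time $t$. If $(0,n)$ is occupied, then all three strategies occur within distance $CK$ of the origin at some time in $[t,t+2S'S]$. By Lemma \ref{local}(a), except with probability $e^{-K}$, their ancestors at time $t$ lie within distance $C'K$ of the origin. This proves the first statement.

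The process is Feller, so any subsequential limit of the Ces\`aro averages of the law of $\xi_t$ is a translation invariant stationary distribution. The event that all three strategies occur in $B(0,R)$ depends on finitely many sites. So under the limit, all three strategies occur almost surely. By the ergodic theorem, all three have positive density. \qed

\section{Proof of Theorem \ref{torus}}

Fix $K$ so that $\gamma_K$ is small. Whether $(y,n)$ is closed depends on a bounded space-time region. So by Lemma \ref{local}(a), the bound \eqref{closed} also holds on large tori, with a slightly larger $\gamma_K$.

Choose a self-avoiding nearest neighbor path of $M\ge cN$ sites $y$, whose regions lie in a cube of half the side of the torus. Consider oriented percolation on the product of this path with $\{0,\ldots,n\}$. If no site at level $n$ can be reached, there is a contour from one side of this strip to the other, and it has length at least $M/2$. By \eqref{closed}, this has probability at most
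$$
C(n+1)\sum_{m\ge M/2}C^m\gamma_K^{m/C}\le(n+1)e^{-M}.
$$
Taking $n=\lceil e^{M/2}\rceil$ shows that all three strategies survive for time $e^{cN}$ with probability tending to 1.

For the second statement, let $y$ be the middle site of the path. If $(y,n)$ cannot be reached, the contour that cuts it off either surrounds it or has length at least $M/4$. The probability of this is at most $1/4+(n+1)e^{-cM}$. As in Section 8, it follows that at any time up to $e^{cN}$, a fixed ball contains all three strategies with probability at least $1/2$. Translation invariance gives the lower bound on the expected frequencies. \qed

\end{document}
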